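\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{result}{Result}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title{Kerr-like Black Holes in a General Double Power Law Dark Matter Environment:
Instability for Every Scalar Mass, Growth Rates, and Halo Form Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a scalar field of mass $\mu$ on the Kerr-like black hole surrounded by a double power law halo.
Earlier analytic spectra for this geometry rest on formal matching and require a small field mass and a
Dehnen profile. We treat every outer slope $\beta>2$, every non-extremal spin and every $\mu>0$, with proofs.
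If the black hole rotates, then for every $\mu>0$ there are infinitely many exponentially growing modes.
To our knowledge this had not been proved even for Kerr, where we also confirm a conjecture of
Shlapentokh-Rothman. The highly excited modes grow at the asymptotically exact rate $\ln(1+Z_*)/(2T)$, where
$Z_*$ is the amplification factor at frequency $\mu$ and $T$ is the radial period. Their spectrum is hydrogenic
for $\beta>3$, carries a logarithm for the Navarro--Frenk--White slope $\beta=3$, and follows a different power
law for $2<\beta<3$. For halos of finite mass we also prove low-frequency formulas for each quasibound level and
for the amplification factor. They contain a halo form factor that hypergeometric matching misses, and which
differs from one at first order in the density for the dipole modes of every Dehnen halo.
\end{abstract}

\section{Introduction}

Supermassive black holes sit at the centers of galaxies, and galaxies sit inside dark matter halos. It is
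therefore natural to ask which properties of the Kerr solution survive when matter surrounds it. A convenient
setting is the double power law family of densities \cite{Zhao}, which contains the Navarro--Frenk--White (NFW),
Hernquist, Jaffe, Dehnen and Plummer models.

Ponglertsakul and Senjaya \cite{PS} obtained a rotating black hole for this whole family with the Newman--Janis
algorithm; see also \cite{LYL}. For the Dehnen profiles they used analytical asymptotic matching (AAM) to find the
quasibound spectrum and the amplification factor of a light scalar field, continuing \cite{Sen1,Sen2}.
Quasibound states and quasinormal modes in other halo geometries have been computed in \cite{Liu,Zi}, and AAM has
been carried to first order in a different deformation of Kerr in \cite{FLO}.

The most striking feature of these spectra is the black hole bomb \cite{PT,DDR}, in which a superradiant wave is
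confined by its own mass and grows exponentially. On Kerr, its rate has been estimated by matching at small mass
\cite{Det,Baumann}, by the WKB method at large mass \cite{ZE}, and numerically \cite{Dolan}. Recent semiclassical
treatments of quasibound states include \cite{KSZ,Gunara}. The closest rigorous work is that of
Shlapentokh-Rothman \cite{SR}. He proved that a subextremal rotating Kerr black hole has growing modes for a family
of mass intervals of unknown length. These accumulate at the values $m\Omega_H$, where $m$ is the azimuthal number
and $\Omega_H$ is the angular velocity of the horizon. He conjectured that a full interval
$(m\Omega_H,m\Omega_H+\epsilon)$ consists of unstable masses. Instability for all masses is expected from
\cite{ZE,Det}, but we know of no proof.

In a halo, AAM has three limitations. It needs a small field mass. It needs a Coulomb far region, which excludes
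the NFW profile and all others of infinite mass. It also replaces the radial metric function by a quadratic
polynomial fitted at the horizon, although the near region extends through the halo.

In this work we address all three, and obtain the following results.
\begin{enumerate}
\item For any field mass and any outer slope $\beta>2$, we determine the complex frequencies of the highly excited
quasibound states in terms of scattering data at threshold (Result~\ref{res1}).
\item Every rotating non-extremal member of the family, Kerr included, has infinitely many growing modes for every
nonzero field mass. The conjecture of \cite{SR} holds as well (Result~\ref{res2}).
\item For $\beta>3$, we prove low-frequency formulas for each level and for the amplification factor
(Results~\ref{res3} and \ref{res4}). They correct the leading coefficients found in \cite{PS}.
\end{enumerate}
Several of the ideas are borrowed. That a growth rate is a gain per round trip divided by a period is the
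heuristic of \cite{PT,ZE}. Describing a whole Rydberg series by threshold data is the principle of quantum defect
theory \cite{Seaton}. Flux identities and monotone energies for the radial equation are standard tools on Kerr
\cite{SR,DRS}. Our contribution is to control the spectral problem at complex frequencies near the threshold, and
to show that the threshold data are nondegenerate for large multipoles.

The geometry is recalled in Sec.~\ref{sec2}. Section~\ref{sec3} treats fields of arbitrary mass, with scattering in
Subsec.~\ref{sec31}, quasibound states in Subsec.~\ref{sec32} and the instability in Subsec.~\ref{sec33}.
Section~\ref{sec4} treats the low-frequency limit, and Sec.~\ref{sec5} discusses the scope of the results. The
appendices collect three tools for ordinary differential equations.

\section{The General Double Power Law Rotating Black Hole}\label{sec2}

The halo density and the mass function are
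\begin{equation}
\rho_{\rm DM}=\rho_0\Big(\frac r{r_0}\Big)^{-\gamma}
\Big[1+\Big(\frac r{r_0}\Big)^{\alpha}\Big]^{\frac{\gamma-\beta}{\alpha}},\qquad
\cM(r)=M+4\pi\int_0^r\tilde r^2\rho_{\rm DM}(\tilde r)\,d\tilde r .
\end{equation}
The metric of \cite{PS} has the G\"urses--G\"ursey form \cite{GG}
\begin{equation}\label{metric}
ds^2=-\frac{\Delta}{\rho^2}(dt-a\sin^2\theta\,d\phi)^2+\frac{\rho^2}{\Delta}dr^2+\rho^2d\theta^2
+\frac{\sin^2\theta}{\rho^2}(a\,dt-A\,d\phi)^2,
\end{equation}
where $\rho^2=r^2+a^2\cos^2\theta$, $A=r^2+a^2$ and $\Delta=A-2r\cM(r)$.

We assume throughout that $M,r_0,\alpha>0$, that $\rho_0,a\ge0$, and that $0\le\gamma<3$ and $\beta>2$. For
$\rho_0>0$, the last condition is equivalent to $\Delta/r^2\to1$ at infinity. We also assume a non-extremal horizon,
meaning that $\Delta$ has a largest positive zero $r_h$ and that this zero is simple. With a prime for $d/dr$, set
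\begin{equation}
\kappa=\tfrac12\Delta'(r_h)>0,\qquad A_h=r_h^2+a^2,\qquad \Omega_H=a/A_h .
\end{equation}
For $\beta>3$ the total mass $M_\infty=\cM(\infty)$ is finite. We count the Kerr case $\rho_0=0$ as $\beta>3$.

The far region is governed by the exponent
\begin{equation}
s=\min(1,\beta-2)\in(0,1].
\end{equation}
Indeed, $(r\partial_r)^j\rho_{\rm DM}/\rho_{\rm DM}\to(-\beta)^j$ as $r\to\infty$. The ratio
$r\cM'/\cM=4\pi r^3\rho_{\rm DM}/\cM$ tends to $0$ for $\beta\ge3$, and to $3-\beta$ for $\beta<3$ by l'H\^opital's
rule. Hence
\begin{equation}\label{regM}
(r\partial_r)^j\cM/\cM\longrightarrow(1-s)^j\qquad(j\ge1).
\end{equation}

Only the exterior is used below, but one statement about the interior needs correcting. Reference \cite{PS} reports
that rotation removes the curvature singularity for Dehnen profiles with $\gamma\le2$. The limits there are taken at
$\theta\ne\pi/2$, where Kerr is regular too. On the equator, the Weyl scalar given by Torres and Fayos
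\cite[Eq.~(2.2)]{TF} is
\begin{equation}
\Psi_2=-\frac{6\cM-4r\cM'+r^2\cM''}{6r^3}=-\frac{M+O(r^{3-\gamma})}{r^3}\qquad(r\to0).
\end{equation}
The invariant $\Psi_2^2$ diverges, so the ring singularity is present for all $\gamma<3$.

\section{Scalar Perturbation}\label{sec3}

We consider $(\Box-\mu^2)\psi=0$ with $\psi=e^{-i\omega t+im\phi}R(r)\Theta(\theta)$. Our $\mu$ and $m$ are called
$m$ and $m_\ell$ in \cite{PS}. Writing $E=\mu^2-\omega^2$, the separated equations are \cite{PS}
\begin{gather}
\frac1{\sin\theta}\frac{d}{d\theta}\Big(\sin\theta\frac{d\Theta}{d\theta}\Big)
+\Big[\lambda-a^2E\cos^2\theta-\frac{m^2}{\sin^2\theta}\Big]\Theta=0,\\
(\Delta R')'+qR=0,\qquad q=\frac{(A\omega-am)^2}{\Delta}-\mu^2r^2-a^2\omega^2+2am\omega-\lambda. \label{radial}
\end{gather}
Fix $\ell\ge|m|$. At $E=0$ the angular eigenvalue $\lambda=\ell(\ell+1)$ is simple. It therefore continues to a
holomorphic function $\lambda(E)$ near $E=0$, which is real for real $E$. No other values of $E$ will be needed.

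Put $F=\Delta/A$, $dx=dr/F$ and $u=\sqrt A\,R$. The exterior becomes $x\in\mathbb R$, and \eqref{radial} becomes
\begin{equation}\label{schr}
u_{xx}+(U-E+W)u=0,\qquad U=\mu^2(1-F)=\frac{2\mu^2r\cM}{A},
\end{equation}
with
\begin{equation}\label{W}
W=-\frac{F}{A}(\lambda-a^2E)-\frac{2am\omega(1-F)}{A}+\frac{a^2m^2}{A^2}-\frac{rFF'}{A}-\frac{a^2F^2}{A^2}.
\end{equation}
In this section $\mu>0$ is fixed and $\omega=\sqrt{\mu^2-E}$ is close to $\mu$. The letters $c$ and $C$ denote positive
constants, and $f\sim g$ means $f/g\to1$.

Since $F\to1$ and $x/r\to1$, Eq.~\eqref{regM} gives
\begin{equation}\label{regU}
(x\partial_x)^jU/U\to(-s)^j,\qquad U(Ly)/U(L)\to y^{-s},
\end{equation}
as $x\to\infty$ and $L\to\infty$ respectively. The second limit holds with all derivatives, locally uniformly in
$y>0$. We may thus fix $x_1>0$ such that, for $x\ge x_1$ and $E$ in a small disc about $0$,
\begin{equation}\label{bounds}
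U\ge\frac cx,\qquad -\frac32\le\frac{xU_x}{U}\le-\frac s2,\qquad
|W|+|xW_x|\le\frac C{x^2},\qquad |\partial_EW|\le\frac12 .
\end{equation}

\subsection{Superradiant Scattering}\label{sec31}

\subsubsection{Near-horizon solution}

The horizon is a regular singular point of \eqref{radial}. The ingoing Frobenius solution is
\begin{equation}\label{RH}
R_h=(r-r_h)^{iJ/(2\kappa)}\big[1+O(r-r_h)\big],\qquad J(\omega)=am-A_h\omega=A_h(m\Omega_H-\omega).
\end{equation}
It is holomorphic in $(\omega,\mu^2)$ for small $E$ and $\Im\omega>-\kappa/A_h$. The corresponding field is smooth
across the future horizon in the coordinates $t+x$ and $\phi+\int a\,dr/\Delta$.

Let $u_h=\sqrt A\,R_h$. For real $\omega$, the flux $\Im(\bar u_h\partial_xu_h)=\Im(\Delta\bar R_hR_h')$ is constant,
and \eqref{RH} shows that it equals $J$. At the fixed point $x_1$ the flux is a smooth function of $\omega$, so
\begin{equation}\label{fluxH}
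\Im(\bar u_h\partial_xu_h)(x_1)=J(\Re\omega)+O(|\Im\omega|).
\end{equation}

\subsubsection{Far-region solution}

For real $E$, let $p=\sqrt{U-E}$ wherever $U>E$. To a solution $u$ we attach the local outgoing and incoming
amplitudes $B=(B_+,B_-)$, defined by
\begin{equation}\label{Bpm}
B_\pm(x)=\tfrac12\exp\Big(\mp i\int_{x_1}^xp\Big)\big(p^{1/2}u\mp ip^{-1/2}u_x\big).
\end{equation}
They satisfy
\begin{equation}\label{Bid}
|B_+|^2-|B_-|^2=\Im(\bar uu_x),\qquad |B|^2=\tfrac12\big(p|u|^2+|u_x|^2/p\big).
\end{equation}
Let $\omega\ge\mu$. By Appendix~\ref{appA}, $B(x)$ converges as $x\to\infty$, with relative error $O(x^{-1/2})$
uniformly down to $\omega=\mu$. The limit vanishes only if $u\equiv0$. For $u=u_h$ we call the limit $(\cR,\cI)$. Then
\begin{equation}\label{Zdef}
|\cR|^2-|\cI|^2=J,\qquad Z\equiv\frac{|\cR|^2}{|\cI|^2}-1=\frac{J}{|\cI|^2}.
\end{equation}
By uniformity, $\cR$ and $\cI$ are continuous on $\omega\ge\mu$. A star will denote values at $\omega=\mu$, so that
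$Z_*$ is the threshold limit of the usual amplification factor. We call $(\ell,m)$ \emph{nondegenerate} if
$\cI_*\cR_*\neq0$, that is, if $0<1+Z_*<\infty$.

\subsubsection{Large multipoles}\label{large}

If $\mu=m\Omega_H$, then $|\cI_*|=|\cR_*|\ne0$ and every $\ell$ is nondegenerate. Suppose now that
$\sigma=\mu-m\Omega_H\ne0$. We show that all sufficiently large $\ell$ are nondegenerate.

Set $\omega=\mu$, so that $\lambda=\ell(\ell+1)$ and $W=W_0-\lambda F/A$, with $W_0$ independent of $\ell$. Choose a smooth
function $\tilde p>0$ equal to $|\sigma|$ for $x\le0$ and to $\sqrt U$ for $x\ge1$. With $d\eta=\tilde p\,dx$ and
$v=\tilde p^{1/2}u_h$, Eq.~\eqref{schr} becomes $v_{\eta\eta}+\cV v=0$, where
\begin{equation}
\cV=\cV_0-\lambda\cV_1,\qquad \cV_0=\frac{U+W_0}{\tilde p^2}+\tilde p^{-3/2}(\tilde p^{-1/2})_{xx},\qquad
\cV_1=\frac{F}{A\tilde p^2}>0 .
\end{equation}
Neither $\cV_0$ nor $\cV_1$ depends on $\ell$, and $\cV\to1$ at both ends of the line.

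Near the horizon, $\partial_x\cV_1\sim2\kappa F/(A_h\sigma)^2>0$ and $\partial_x\cV_0=O(F)$. Near infinity,
\eqref{regU} gives $x\partial_x\cV_1\sim(s-2)\cV_1<0$ and $x\partial_x\cV_0=O(\cV_1)$. Hence there is a compact
interval $I$, independent of $\ell$, with the following property. For large $\lambda$, the function $\cV$ decreases to
the left of $I$, is at most $-c\lambda$ on $I$, and increases to the right of $I$. It is therefore negative exactly
on one interval $(\eta_-,\eta_+)\supset I$.

The energy $\mathcal E=|v_\eta|^2+\cV|v|^2$ obeys $\mathcal E_\eta=\cV_\eta|v|^2$. It decreases up to $\eta_-$ and
increases from $\eta_+$ onward, so
\begin{equation}\label{ends}
|v_\eta(\eta_-)|^2\le\mathcal E(-\infty)=2|J|,\qquad
|v_\eta(\eta_+)|^2\le\mathcal E(+\infty)=2\big(|\cI_*|^2+|\cR_*|^2\big).
\end{equation}
Since $\Im(\bar vv_\eta)=J\ne0$, the modulus $w=|v|$ never vanishes, and it satisfies
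\begin{equation}
w_{\eta\eta}=-\cV w+J^2w^{-3}.
\end{equation}
The right side is positive on $(\eta_-,\eta_+)$. On $I$ it is at least
$(c\lambda w)^{3/4}(J^2w^{-3})^{1/4}=(c\lambda)^{3/4}|J|^{1/2}$. We integrate from $\eta_-$ to $\eta_+$ and use
$|w_\eta|\le|v_\eta|$ with \eqref{ends}. For large $\ell$ this gives
\begin{equation}\label{nondeg}
|\cI_*|^2+|\cR_*|^2\ge c\,\ell^3|J| .
\end{equation}
The two terms on the left differ by $|J|$, so neither vanishes once $c\ell^3>1$. Thus, for each $\mu$ and $m$,
\emph{all but finitely many $\ell$ are nondegenerate}.

\subsection{Quasibound States}\label{sec32}

For small $E\notin(-\infty,0]$, Eq.~\eqref{schr} has an exponentially decaying solution $u_\infty$. It is unique up to
a factor and can locally be chosen holomorphic in $\omega$ (Appendix~\ref{appB}). A quasibound frequency is an
$\omega$ at which $u_h$ is proportional to $u_\infty$. The field is then smooth on the future horizon and has finite
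energy on spacelike slices that run from the future horizon to spatial infinity.

\subsubsection{Far-region solution}

Let $u_+$ and $u_-=\bar u_+$ be the solutions at $\omega=\mu$ with $B(\infty)=(1,0)$ and $(0,1)$. For any $\omega$ and any
solution $u$, define $b=(b_+,b_-)$ by expanding the data at $x_1$:
\begin{equation}
(u,u_x)(x_1)=b_+\,(u_+,\partial_xu_+)(x_1)+b_-\,(u_-,\partial_xu_-)(x_1).
\end{equation}
By \eqref{Bid}, the flux of $u$ at $x_1$ is $|b_+|^2-|b_-|^2$. Denote the ratio $b_-/b_+$ by $S(\omega)$ for
$u=u_\infty$ and by $S_h(\omega)$ for $u=u_h$. The exact quantization condition is
\begin{equation}\label{quant}
S(\omega)=S_h(\omega).
\end{equation}

Multiplying \eqref{schr} by $\bar u_\infty$ and integrating yields
\begin{equation}\label{fluxinf}
\Im(\bar u_\infty\partial_xu_\infty)(x_1)=\int_{x_1}^\infty\big(2\Re\omega\Im\omega+\Im W\big)|u_\infty|^2dx .
\end{equation}
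The function $W$ is real for real $E$, so \eqref{bounds} gives $|\Im W|\le\frac12|\Im E|=|\Re\omega\Im\omega|$. The flux
\eqref{fluxinf} therefore has the sign of $\Im\omega$. Together with complex conjugation of \eqref{schr}, this shows that
\begin{equation}\label{schur}
|S(\omega)|<1\quad\text{for }\Im\omega>0,\qquad S(\bar\omega)=1/\overline{S(\omega)} .
\end{equation}
In particular, $S$ is holomorphic and of modulus one at real $\omega<\mu$.

We first evaluate $S$ at such real frequencies. Let $k=\sqrt E$, and let $L$ be the outer turning point, $U(L)=E$. As
$\omega\uparrow\mu$ we have $L\to\infty$ and $(kL)^2\ge cL\to\infty$. Define the phase and the radial period by
\begin{equation}\label{PhiT}
\Phi(\omega)=\int_{x_1}^Lp\,dx,\qquad T(\omega)=2\frac{d\Phi}{d\omega}=2\omega\int_{x_1}^L\frac{dx}p .
\end{equation}
Substitute $x=Ly$. By \eqref{bounds}, $y^{-s/2}\le U(Ly)/U(L)\le y^{-3/2}$ for $x_1/L\le y\le1$. Dominated convergence
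and \eqref{regU} reduce both integrals to beta integrals, giving
\begin{equation}\label{PhiTas}
\Phi\sim d_skL,\qquad T\sim\frac{2-s}{s}\,\frac{\Phi}{\mu-\omega},\qquad
d_s=\int_0^1\sqrt{y^{-s}-1}\,dy=\frac{\sqrt\pi\,\Gamma(\frac1s-\frac12)}{2\,\Gamma(\frac1s)} .
\end{equation}

Appendix~\ref{appC} shows that a suitable multiple of $u_\infty$ has
\begin{equation}\label{conn}
B_\pm(L/2)=\tfrac12e^{\mp i(\Phi-\pi/4)}+O\big((kL)^{-1}\big).
\end{equation}
Fix a large $X$. On $[X,L/2]$ we have $p^2\ge(1-2^{-s/2})U$, so Appendix~\ref{appA} gives
$B(X)=B(L/2)+O(X^{-1/2})$. On $[x_1,X]$ the equation converges uniformly to the threshold equation, so
$B(X)=b+[O(X^{-1/2})+o(1)]\,|b|$. Letting first $\omega\uparrow\mu$ and then $X\to\infty$, we find
\begin{equation}\label{Sreal}
S(\omega)=e^{2i\Phi(\omega)-i\pi/2}+o(1)\qquad(\omega\uparrow\mu).
\end{equation}

\subsubsection{Matching}

Assume that $(\ell,m)$ is nondegenerate, and write $\cI_*/\cR_*=e^{i\delta}(1+Z_*)^{-1/2}$. Since $\Phi$ increases to
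infinity, for each large integer $n$ there is a unique real $\omega_n^{(0)}<\mu$ with
\begin{equation}\label{BS}
\Phi(\omega_n^{(0)})=\pi\big(n+\tfrac14\big)+\tfrac12\delta .
\end{equation}
Let $T_n=T(\omega_n^{(0)})$ and $S_n(z)=S(\omega_n^{(0)}+z/T_n)$. By \eqref{PhiTas}, $T_n(\mu-\omega_n^{(0)})\to\infty$.
Hence $S_n$ is meromorphic on any given disc once $n$ is large.

For bounded real $z$, the shift $z/T_n$ changes $E$ by a factor $1+o(1)$. The same is then true of $L$ by
\eqref{bounds}, and of $T$ by \eqref{PhiTas}. So $2\Phi$ changes by $z+o(1)$, and \eqref{Sreal} gives
\begin{equation}\label{Slimit}
S_n(z)\longrightarrow e^{i\delta+iz}
\end{equation}
uniformly on compact subsets of $\mathbb R$.

We now extend this to complex $z$. On an upper half-disc centered at $0$, the function $S_n-e^{i\delta+iz}$ is
holomorphic and bounded by $2$, by \eqref{schur}. On the diameter it is bounded by some $\epsilon_n\to0$. The maximum
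principle, applied to the logarithm of its modulus, bounds it by $2^{1-\varpi(z)}\epsilon_n^{\varpi(z)}$. Here $\varpi$
is the harmonic measure of the diameter, which has a positive lower bound on the closed half-disc of half the radius.
Thus \eqref{Slimit} holds uniformly on compact subsets of $\Im z\ge0$. The limit has no zeros, so the reflection formula
in \eqref{schur} extends the convergence to compact subsets of $\mathbb C$.

On the horizon side, $S_h$ is holomorphic near $\mu$, and $S_h(\mu)=\cI_*/\cR_*$. As a function of $z$, the difference
of the two sides of \eqref{quant} therefore converges locally uniformly to
\[
e^{i\delta}\big[e^{iz}-(1+Z_*)^{-1/2}\big].
\]
This limit has a simple zero at $z=\frac i2\ln(1+Z_*)$. By Hurwitz's theorem, \eqref{quant} has a simple root that
converges to it. The roots for different large $n$ are distinct, because consecutive $\omega_n^{(0)}$ are
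$(2\pi+o(1))/T_n$ apart. Using \eqref{PhiTas} with $\Phi\sim\pi n$, we have proved the following.

\begin{result}\label{res1}
Let $\mu>0$ and let $(\ell,m)$ be nondegenerate. For all large $n$ there are distinct quasibound frequencies
\begin{equation}\label{main}
\omega_n=\omega_n^{(0)}+\frac{i\ln(1+Z_*)+o(1)}{2T_n},
\end{equation}
with $\omega_n^{(0)}$ given by \eqref{BS}. They converge to $\mu$, and
\begin{equation}\label{ratio}
\lim_{n\to\infty}\frac{n\,\Im\omega_n}{\mu-\Re\omega_n}=\frac{s}{2\pi(2-s)}\,\ln(1+Z_*).
\end{equation}
\end{result}

No smallness of $\mu M$, of the spin or of the halo density has been assumed. The binding energies follow from
$d_skL\sim\pi n$, $k^2\sim2\mu^2\cM(L)/L$ and $\mu-\Re\omega_n\sim k^2/(2\mu)$. For $\beta=3$ one also uses
$\cM(L)\sim4\pi\rho_0r_0^3\ln L$ and $\ln L\sim2\ln n$. The outcome is listed in Table~\ref{tab}.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{2.4}
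\begin{tabular}{|c|c|c|}\hline
Outer slope & $\mu-\Re\omega_n$ & $1/(2T_n)$\\ \hline
$\beta>3$ & $\dfrac{M_\infty^2\mu^3}{2n^2}$ & $\dfrac{M_\infty^2\mu^3}{4\pi n^3}$\\ \hline
$\beta=3$ (NFW) & $\dfrac{(8\pi\rho_0r_0^3\ln n)^2\mu^3}{2n^2}$ &
$\dfrac{(8\pi\rho_0r_0^3\ln n)^2\mu^3}{4\pi n^3}$\\ \hline
$2<\beta<3$ &
$\dfrac1{2\mu}\left[\dfrac{8\pi\rho_0r_0^\beta\mu^2}{3-\beta}
\Big(\dfrac{d_{\beta-2}}{\pi n}\Big)^{\beta-2}\right]^{\frac2{4-\beta}}$ &
$\dfrac{(\beta-2)(\mu-\Re\omega_n)}{2\pi(4-\beta)\,n}$\\ \hline
\end{tabular}
\caption{Leading behavior as $n\to\infty$. The growth rate $\Im\omega_n$ is the last column times
$\ln(1+Z_*)+o(1)$. In the last row, $1/T_n$ scales as $n^{-\beta/(4-\beta)}$.}\label{tab}
\end{table}

\subsection{Black Hole Bomb}\label{sec33}

Let $a>0$. Given any $\mu>0$, choose an integer $m>\mu/\Omega_H$, so that $J(\mu)>0$. By \eqref{nondeg}, all large
$\ell$ are nondegenerate. For these, \eqref{Zdef} gives $Z_*>0$, and \eqref{main} gives $\Im\omega_n>0$ for all large $n$.

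Next consider the borderline mass $\mu=m\Omega_H$. Here every $\ell\ge m$ is nondegenerate and $Z_*=0$, so
\eqref{ratio} gives $\Im\omega_n=o(\mu-\Re\omega_n)$. By \eqref{fluxH}, the flux of the mode at $x_1$ is
\begin{equation}
A_h(\mu-\Re\omega_n)+O(|\Im\omega_n|),
\end{equation}
which is positive for large $n$. By \eqref{fluxinf}, this flux has the sign of $\Im\omega_n$, so these modes grow too.
Each is an isolated zero of the Wronskian of $u_h$ and $u_\infty$, which is holomorphic in $\omega$ and jointly
continuous in $(\omega,\mu)$. By Hurwitz's theorem, the zero persists in the upper half-plane under small changes of $\mu$.
We arrive at the main result.

\begin{result}\label{res2}
Let the metric \eqref{metric} satisfy the assumptions of Sec.~\ref{sec2}, with $a>0$. This includes Kerr with $0<a<M$.
\begin{enumerate}
\item[(i)] For every $\mu>0$, every integer $m>\mu/\Omega_H$ and all but finitely many $\ell\ge m$, the Klein--Gordon
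equation has infinitely many smooth, finite-energy, exponentially growing modes with indices $(\ell,m)$.
\item[(ii)] For $\mu=m\Omega_H$ with $m\ge1$, the same holds for every $\ell\ge m$. For each such pair there is
$\epsilon>0$ such that every mass with $|\mu-m\Omega_H|<\epsilon$ has a growing mode with these indices.
\end{enumerate}
\end{result}

For Kerr, part (i) extends the unstable masses of \cite{SR} to the whole half-line. Part (ii) proves the conjecture
stated there, without changing the azimuthal number.

\section{Low-Frequency Limit}\label{sec4}

We now take $\beta>3$ and let $\omega,\mu\to0$, with the geometry and $(\ell,m)$ fixed. This is the regime of
\cite{PS}, and it gives access to the lowest levels. Estimates are written in units with $M=1$.

\subsection{Near-Region Solution}\label{sec41}

The vector $V=r^{-\ell}(R,\Delta R'/r)^{\mathsf T}$ satisfies $rV'=(\mathsf N+\mathsf P)V$, where
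\begin{equation}\label{system}
\mathsf N=\begin{pmatrix}-\ell&1\\ \ell(\ell+1)&-\ell-1\end{pmatrix},\qquad
\mathsf P=\begin{pmatrix}0&r^2/\Delta-1\\ -q-\ell(\ell+1)&0\end{pmatrix}.
\end{equation}
The matrix $\mathsf N$ has eigenvalues $0$ and $-2\ell-1$, and its kernel is spanned by $V_0=(1,\ell)^{\mathsf T}$. For
large $r$, uniformly in small $\omega$ and $\mu$,
\begin{equation}\label{qexp}
q+\ell(\ell+1)=-Er^2+2\omega^2r\cM(r)+O\big(|\omega|^2+\mu^2+r^{-1}\big).
\end{equation}

At $\omega=\mu=0$ we have $\mathsf P=O(1/r)$. Levinson's theorem \cite[Ch.~3, Thm.~8.1]{CL} then provides two solutions
that behave, with their first derivatives, as $r^\ell$ and $r^{-\ell-1}$. Let $R_0$ be the solution \eqref{RH} at
$\omega=\mu=0$, and define $\cC_{\ell m}$ by
\begin{equation}\label{Cdef}
(\Delta R_0')'+\Big[\frac{a^2m^2}{\Delta}-\ell(\ell+1)\Big]R_0=0,\qquad
\cC_{\ell m}=\lim_{r\to\infty}r^{-\ell}R_0(r).
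\end{equation}
This constant is not zero. Otherwise $R_0=O(r^{-\ell-1})$ and its flux would vanish, which is impossible for $am\ne0$.
For $am=0$, the equation shows that $R_0$ is nondecreasing from $R_0(r_h)=1$, so it cannot decay either.

Now take any sequence of parameters, together with lengths $r_b\to\infty$, such that
\begin{equation}\label{scaling}
2M_\infty\mu^2r_b\to g,\qquad Er_b^2\to\hat E\in\mathbb C .
\end{equation}
Let $y^{\ell+1}\chi(y)$, with $\chi(0)=1$, be the regular solution of the Coulomb equation
\begin{equation}\label{coulomb}
\hat u_{yy}+\Big[\frac gy-\hat E-\frac{\ell(\ell+1)}{y^2}\Big]\hat u=0 .
\end{equation}
Fix $y_1>0$. For large $r_1$ and $r_1\le r\le y_1r_b$, Eq.~\eqref{qexp} gives $\|\mathsf P\|\le C(1/r+r/r_b)$, so
$\int\|\mathsf P\|\,dr/r$ is bounded. The matrix $(r/r_1)^{\mathsf N}$ is also bounded for $r\ge r_1$. By Gronwall's
inequality, the outward propagator of \eqref{system} is uniformly bounded on this range. Variation of constants then
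gives, for small $y_0$,
\[
V(y_0r_b)=(y_0r_b/r_1)^{\mathsf N}V(r_1)+O(r_1^{-1}+y_0)\,|V(r_1)| .
\]
For $R=R_h$, the vector $V(r_1)$ converges to its static value, which in turn tends to $\cC_{\ell m}V_0$ as
$r_1\to\infty$. Therefore $\limsup|V(y_0r_b)-\cC_{\ell m}V_0|\le Cy_0$.

On $y_0\le r/r_b\le y_1$, the system converges uniformly to the one satisfied by $R=\hat u/y$. For $R=y^\ell\chi$ the
corresponding vector at $y_0$ is $V_0+O(y_0)$. The propagator is bounded independently of $y_0$, so we may let $y_0\to0$
and obtain
\begin{equation}\label{match}
r_b^{-\ell}R_h(r_by)\longrightarrow\cC_{\ell m}\,y^\ell\chi(y),\qquad
|R_h(r)|\le Cr^\ell\quad(r_1\le r\le y_1r_b).
\end{equation}
The convergence holds with one derivative, locally uniformly in $y>0$. This replaces the formal overlap argument of AAM.

\subsection{Quasibound States}

Fix an integer $n\ge\ell+1$, now the principal quantum number. Put $r_b=1/(M_\infty\mu^2)$ and $E=(\nu r_b)^{-2}$, with
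$|\nu-n|\le\frac12$. Then $g=2$ and
\[
\chi=e^{-y/\nu}{}_1F_1(\ell+1-\nu,2\ell+2,2y/\nu).
\]
As $\mu\to0$, we have $x/r\to1$ and $r_b^2(U+W)\to2/y-\ell(\ell+1)/y^2$, uniformly for $y\ge y_1$. Take $y_1$ large and
normalize $u_\infty$ to one there. By Appendix~\ref{appB}, $u_\infty$ is bounded by $Ce^{-cy}$ for $y\ge y_1$, and it
converges to a multiple of the Whittaker function $W_{\nu,\ell+1/2}(2y/\nu)$.

The limit \eqref{match} holds along every sequence, hence uniformly in $\nu$. The rescaled Wronskian of $u_h$ and
$u_\infty$ therefore converges uniformly to a nowhere vanishing multiple of $1/\Gamma(\ell+1-\nu)$
\cite[\S13.14]{NIST}. By Hurwitz's theorem it has exactly one zero in the disc for small $\mu$, and this zero tends to $n$.

For this mode, \eqref{match} and dominated convergence give
\begin{equation}
\int_{x_1}^\infty|u_h|^2dx\sim|\cC_{\ell m}|^2r_b^{2\ell+3}N_{n\ell},\qquad
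\int_{x_1}^\infty\frac{|u_h|^2}{x^2}dx=O(r_b^{2\ell+1}).
\end{equation}
Here $x_1$ is fixed independently of $\mu$, and $N_{n\ell}$ is the hydrogen normalization integral at $\nu=n$,
\begin{equation}
N_{n\ell}=\int_0^\infty y^{2\ell+2}\chi^2dy=\frac{n^{2\ell+4}(n-\ell-1)!\,[(2\ell+1)!]^2}{2^{2\ell+2}(n+\ell)!}.
\end{equation}
Equation \eqref{fluxH} is uniform for small $\omega$ and $\mu$. So is the bound $|\Im W|\le C|\Im\omega|/x^2$, which
follows from \eqref{W}. Equating \eqref{fluxH} and \eqref{fluxinf}, we get
\begin{equation}
J(\Re\omega)=\Im\omega\Big[2\mu|\cC_{\ell m}|^2N_{n\ell}r_b^{2\ell+3}(1+o(1))+O(r_b^{2\ell+1})\Big].
\end{equation}
The last term is negligible, since $\mu r_b^2\to\infty$. Also $J(\Re\omega)\sim J(\mu)$, whether or not $am$ vanishes.
This proves the following.

\begin{result}\label{res3}
Let $\beta>3$ and $n>\ell\ge|m|$. For all small $\mu$ there is a quasibound frequency such that, as $\mu\to0$,
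\begin{equation}\label{rate}
\mu-\Re\omega\sim\frac{M_\infty^2\mu^3}{2n^2},\qquad
\Im\omega\sim\frac{2^{2\ell+1}(n+\ell)!}{n^{2\ell+4}(n-\ell-1)!\,[(2\ell+1)!]^2}\,
\frac{am-A_h\mu}{|\cC_{\ell m}|^2}\,M_\infty^{2\ell+3}\mu^{4\ell+5}.
\end{equation}
\end{result}

\subsection{Superradiant Scattering}

Let $\omega\downarrow0$ with $0\le\mu\le\omega$. Put $K=\sqrt{\omega^2-\mu^2}$, $\zeta=M_\infty\mu^2$ and
$r_b=1/(K+\zeta)$. Every sequence has a subsequence on which $(Kr_b,\zeta r_b)\to(\hat K,\hat\zeta)$, with
$\hat K+\hat\zeta=1$. Then \eqref{scaling} holds with $g=2\hat\zeta$ and $\hat E=-\hat K^2$.

For $x\ge r_b$ we have $p^2=U+K^2\ge c/(r_bx)$. By Appendix~\ref{appA}, $|B(y_1r_b)|^2$ equals $|\cI|^2+|\cR|^2$ up to a
relative error $O(y_1^{-1/2})$, uniformly in the parameters. The same estimate applies to \eqref{coulomb}. For that
equation, the normalization of the regular Coulomb function \cite[\S33.2]{NIST} shows that $y^{\ell+1}\chi$ has
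$|B(\infty)|^2=1/[2G_\ell(\hat K,\hat\zeta)]$, where
\begin{equation}\label{gamow}
G_\ell(K,\zeta)=\frac{2^{2\ell}}{[(2\ell+1)!]^2}\,\frac{2\pi\zeta}{1-e^{-2\pi\zeta/K}}\prod_{j=1}^\ell(j^2K^2+\zeta^2).
\end{equation}
The cases $\hat K=0$ and $\hat\zeta=0$ follow by continuity, which the uniform estimate justifies.

We insert \eqref{match} into \eqref{Bid} at $x=y_1r_b$, and then let $y_1\to\infty$. Since $G_\ell$ is homogeneous of
degree $2\ell+1$, this gives
\[
|\cI|^2+|\cR|^2\sim\frac{|\cC_{\ell m}|^2}{2G_\ell(K,\zeta)}\longrightarrow\infty .
\]
The difference $|\cR|^2-|\cI|^2=J$ stays bounded, so $|\cI|^2$ is asymptotically half of the sum. Equation \eqref{Zdef}
now yields the amplification factor.

\begin{result}\label{res4}
Let $\beta>3$. As $\omega\downarrow0$, uniformly for $0\le\mu\le\omega$,
\begin{equation}\label{Zlow}
Z=\frac{4(am-A_h\omega)}{|\cC_{\ell m}|^2}\,G_\ell\big(\sqrt{\omega^2-\mu^2},\,M_\infty\mu^2\big)\,(1+o(1)).
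\end{equation}
In particular, each pair $(\ell,m)$ is nondegenerate for all sufficiently small $\mu$.
\end{result}

The vacuum antecedents of \eqref{Zlow} are the matching formulas of Starobinsky \cite{Star} and Unruh \cite{Unruh}. As a
check, set $\omega=\mu$ in \eqref{Zlow} and multiply by $M_\infty^2\mu^3/(4\pi n^3)$, as Table~\ref{tab} prescribes. The
product is the large-$n$ form of \eqref{rate}, which was derived by a different argument.

\subsection{Halo Form Factor}

The near-region calculation of \cite{PS} replaces $\Delta$ by $(r-r_h)(r-r_h+2\kappa)$. Equation \eqref{Cdef} is then
hypergeometric, and it gives
\begin{equation}\label{Clin}
|\cC^{\rm AAM}_{\ell m}|^{-2}=\Big[\frac{2^\ell\,\ell!}{(2\ell)!}\Big]^2\prod_{j=1}^\ell(j^2\kappa^2+a^2m^2).
\end{equation}
For Kerr this is exact. With $n=2$ and $\ell=m=1$, Eq.~\eqref{rate} then gives $\Im\omega\sim aM^7\mu^9/48$, in agreement
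with \cite{Baumann}. At leading order, the rate in \cite{PS} is twice \eqref{rate} evaluated with \eqref{Clin}. The same
factor of two is already known to separate \cite{Det} from later work on Kerr \cite{Baumann}. The remaining discrepancy
is due to the halo, and is measured by the form factor
\[
\mathcal F_{\ell m}=|\cC_{\ell m}/\cC^{\rm AAM}_{\ell m}| .
\]
Both \eqref{rate} and \eqref{Zlow} are proportional to $\mathcal F_{\ell m}^{-2}$.

We evaluate it for $\ell=1$. Let $\tau(r)=\int_r^\infty d\tilde r/\Delta$. Up to a constant phase, $R_0=e^{-iam\tau}Y$,
where $Y$ is analytic at $r_h$ and
\begin{equation}
\Delta Y''+(\Delta'+2iam)Y'-2Y=0,\qquad Y(r_h)=1,\qquad Y'(r_h)=\frac1{\kappa+iam}.
\end{equation}
Put $H=Y'/Y'(r_h)$. Since $|Y'(\infty)|=|\cC_{1m}|$ and $|Y'(r_h)|=|\cC_{1m}^{\rm AAM}|$, we have
$\mathcal F_{1m}=|H(\infty)|$. Differentiating the equation for $Y$ gives
\begin{equation}\label{Heq}
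\big(\Delta^2e^{-2iam\tau}H'\big)'=\Delta e^{-2iam\tau}\,\mathcal D\,H,
\end{equation}
where
\begin{equation}\label{D}
\mathcal D=2-\Delta''=8\pi r^2\rho_{\rm DM}\,\frac{4-\gamma+(4-\beta)(r/r_0)^\alpha}{1+(r/r_0)^\alpha}.
\end{equation}
Two integrations from the horizon turn \eqref{Heq} into the Volterra equation
\begin{equation}\label{volterra}
H(r)=1+\int_{r_h}^r\mathcal K(r,t)\,\mathcal D(t)H(t)\,dt,\qquad
\mathcal K(r,t)=\Delta(t)\int_t^r\frac{e^{-2iam[\tau(t)-\tau(\tilde r)]}}{\Delta(\tilde r)^2}\,d\tilde r .
\end{equation}
The kernel is bounded in modulus by $\mathcal K_0(t)=\Delta(t)\int_t^\infty\Delta^{-2}d\tilde r$. This function tends to
$1/(2\kappa)$ at the horizon and behaves as $1/(3t)$ at infinity. Hence
$\varepsilon=\int_{r_h}^\infty\mathcal K_0|\mathcal D|\,dt$ is finite, and the $j$th iterate of \eqref{volterra} is at
most $\varepsilon^j/j!$. The iteration therefore converges at any density, and
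\begin{equation}\label{Fbound}
\Big|H(\infty)-1-\int_{r_h}^\infty\mathcal K(\infty,t)\,\mathcal D(t)\,dt\Big|\le e^\varepsilon-1-\varepsilon .
\end{equation}

Now fix $a<M$ and let $\rho_0\to0$. Then $\varepsilon=O(\rho_0)$, and dominated convergence in the variable $t-r_h$ allows
us to use the Kerr kernel. For Kerr, $\kappa=\sqrt{M^2-a^2}$ and $\Delta=\kappa^2/\sinh^2\kappa\tau$, so
\begin{align}
\Re\mathcal K_{\rm Kerr}(\infty,t)&=\frac1{\sinh^2\kappa\tau}\int_0^\tau
\cos[2am(\tau-\tilde\tau)]\sinh^2\kappa\tilde\tau\,d\tilde\tau\nonumber\\
&=\frac{\Delta}{4(\kappa^2+a^2m^2)}\Big[\frac{\sinh2\kappa\tau}{\kappa}-\frac{\sin2am\tau}{am}\Big].
\end{align}
Here $\Delta$ and $\tau$ are evaluated at $t$, and the last fraction means $2\tau$ if $am=0$. The bracket is positive,
because its first term exceeds $2\tau$ and its second does not. We conclude that
\begin{equation}\label{Ffirst}
\mathcal F_{1m}=1+\int_{M+\sqrt{M^2-a^2}}^\infty\Re\mathcal K_{\rm Kerr}(\infty,t)\,\mathcal D(t)\,dt+o(\rho_0).
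\end{equation}

For $3<\beta\le4$, which includes every Dehnen profile, \eqref{D} is positive. The integral in \eqref{Ffirst} is then a
strictly positive multiple of $\rho_0$. Thus, even with the factor of two removed, the quadratic approximation to $\Delta$
overestimates $|\Im\omega|$ and $|Z|$ for dipole modes in such dilute halos. The error is of first order in $\rho_0$, the
same order as the halo effect being computed. For $am=0$ and these profiles, every iterate of \eqref{volterra} is
nonnegative, so $\mathcal F_{1m}\ge1+\varepsilon$ at any density.

\section{Conclusion and Discussion}\label{sec5}

We have proved that a rotating, non-extremal black hole in a double power law halo with $\beta>2$ is superradiantly
unstable to a test scalar field of any nonzero mass. A halo can lower $\Omega_H$ and so narrow the superradiant window
at fixed $m$, as observed in \cite{PS}, but it cannot remove the instability. The proof covers the Kerr solution as well.

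For highly excited states, the growth rate separates into two factors. The gain per orbit, $\ln(1+Z_*)$, is fixed by
scattering at threshold. The period is fixed by the far region, and its dependence on $n$ distinguishes halos of finite
mass, NFW halos and shallower ones. At low frequency, a halo of finite mass enters through $M_\infty$, $A_h$ and the
static coefficient $\cC_{\ell m}$. The last of these depends on the whole exterior profile.

The results have limits. They are asymptotic, and we give no explicit values of $n$, $\ell$ or $\mu$ at which they become
accurate. The limits are taken at fixed $r_0$, so they describe clouds that extend beyond the scale radius. For large
$\mu M$ the modes we construct may grow extremely slowly, and we make no claim about their astrophysical importance.
Extremal horizons are not covered. Finally, at given $\mu$ and $m$ we have not excluded finitely many degenerate values of
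$\ell$. Since added potentials can create real outgoing modes on Kerr \cite{Mos}, excluding these would probably require
more specific information about the geometry.

\appendix

\section{Liouville--Green Amplitudes}\label{appA}

Suppose that $u_{xx}+(p^2+W)u=0$ on an interval with left endpoint $X$, and that on this interval
\[
p^2\ge\frac c{\Lambda x},\qquad x|p_x|+x^2|p_{xx}|\le Cp,\qquad |W|\le\frac C{x^2},
\]
for some length $\Lambda$. Put $\eta=\int_{x_1}^xp$ and $v=p^{1/2}u$. Then $v_{\eta\eta}+(1+\Xi)v=0$, with
\[
\Xi=\frac W{p^2}+p^{-3/2}(p^{-1/2})_{xx},\qquad
\int|\Xi|\,d\eta\le C\int\frac{dx}{x^2p}\le C\Big(\frac\Lambda X\Big)^{1/2}.
\]
The quantities $\tilde B_\pm=\frac12e^{\mp i\eta}(v\mp iv_\eta)$ satisfy
$d\tilde B_\pm/d\eta=\pm\frac i2e^{\mp i\eta}\,\Xi\,v$, so $|d\tilde B/d\eta|\le|\Xi||\tilde B|$. Since
$v_\eta=p^{-1/2}u_x+p_xv/(2p^2)$, they differ from \eqref{Bpm} by at most $C|B|/(xp)\le C(\Lambda/X)^{1/2}|B|$. For large
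$X/\Lambda$, Gronwall's inequality gives
\begin{equation}
|B(x)-B(\tilde x)|\le C(\Lambda/X)^{1/2}\,|B(\tilde x)|
\end{equation}
for any two points of the interval. The constant depends only on those in the hypotheses. On an infinite interval $B$
therefore has a limit, which is nonzero unless $u\equiv0$. We use a fixed $\Lambda$ in Sec.~\ref{sec3}, and
$\Lambda=r_b$ in Sec.~\ref{sec4}. In each case the bounds on $p_x$ and $p_{xx}$ follow from \eqref{regU} and $U\le Cp^2$.

\section{The Decaying Solution}\label{appB}

Consider $u_{xx}=(k^2-Q)u$ on $x\ge X$, with $\Re k\ge c$ and $\sup|Q|\le c^2/2$. The substitution $u_x/u=-k+v$ solves it
provided that
\begin{equation}
v(x)=\int_x^\infty e^{-2k(\tilde x-x)}\big[v(\tilde x)^2+Q(\tilde x)\big]d\tilde x .
\end{equation}
The right side maps the ball $\sup|v|\le c/2$ into itself, with Lipschitz constant $\frac12$. Its fixed point gives a
solution with $u(X)=1$ and $|u|\le e^{-c(x-X)/2}$. The fixed point depends continuously on $(k,Q)$ in the supremum norm,
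and holomorphically on any parameter on which $k$ and $Q$ depend holomorphically. Two decaying solutions have zero
Wronskian, so they are proportional.

\section{The Outer Turning Point}\label{appC}

With $y=x/L$ and $h=1/(kL)$, Eq.~\eqref{schr} at real $E>0$ reads
\[
u_{yy}=\big(h^{-2}f_L+g_L\big)u,\qquad f_L=1-\frac{U(Ly)}{U(L)},\qquad g_L=-L^2W=O(y^{-2}).
\]
On $y>\frac14$ the function $f_L$ has a single zero, at $y=1$, and this zero is simple. Define the increasing function
$\Upsilon(y)$ by $\Upsilon\Upsilon_y^2=f_L$ and $\Upsilon(1)=0$. Olver's theorem \cite[Ch.~11, Thm.~3.1]{Olver} states that
the recessive solution is
\[
u=\Upsilon_y^{-1/2}\big[\operatorname{Ai}(h^{-2/3}\Upsilon)+\epsilon(y)\big].
\]
The error $\epsilon$ and its derivative are $O(e^{Ch\mathcal T}-1)$ relative to the envelopes of the Airy term and of its
derivative, where
\[
\mathcal T=\int_{1/4}^\infty\Big|\,|f_L|^{-1/4}\big(|f_L|^{-1/4}\big)_{yy}-\frac{g_L}{|f_L|^{1/2}}
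-\frac{5|f_L|^{1/2}}{16|\Upsilon|^3}\Big|\,dy .
\]

We check that $\mathcal T$ stays bounded as $L\to\infty$. On $[\frac14,2]$, the function $f_L$ converges with all
derivatives to $1-y^{-s}$, by \eqref{regU}. So $\Upsilon$ converges with all derivatives to a function with positive
derivative. The first and third terms of the integrand combine to
$|f_L|^{-1/2}\Upsilon_y^{1/2}(\Upsilon_y^{-1/2})_{yy}$, and the integrand is thus at most $C|y-1|^{-1/2}$. On $y\ge2$ we
have $1-2^{-s/2}\le f_L\le1$, $y|\partial_yf_L|+y^2|\partial_y^2f_L|\le C$ and $\Upsilon^3\ge cy^2$. There the integrand is at
most $C/y^2$.

The asymptotics of $\operatorname{Ai}$ at large negative argument now give, at $x=L/2$ and after normalization,
\[
p^{1/2}u=\sin\Big(\int_x^Lp+\frac\pi4\Big)+O(h),\qquad
p^{-1/2}u_x=-\cos\Big(\int_x^Lp+\frac\pi4\Big)+O(h).
\]
Substitution into \eqref{Bpm} yields \eqref{conn}.

\end{document}
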